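# All-order structure of the β-functions and asymptotic freedom in the rank 4 renormalizable tensor field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Once its colors are distinguished, the rank 4 tensor field theory of Ben Geloun and Rivasseau has eleven marginal couplings: four cyclic $\phi^6$, six branching $\phi^6$ and an anomalous $(\phi^2)^2$. We determine the form of all eleven β-functions at every order of perturbation theory and compute their leading coefficients. The color-symmetric model is not asymptotically free, and with a branching coupling of either sign it leaves weak coupling. Asymptotic freedom is recovered when exactly one branching coupling is present. There are then trajectories on which all marginal couplings, the anomalous one included, are nonnegative and vanish in the UV. No other interacting trajectory has this property. Three branching couplings forming a triangle give a line of fixed points with anisotropic scaling, which persists to all orders.

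## I. Introduction

Matrix models describe two-dimensional quantum gravity through their $1/N$ expansion [1]. The corresponding expansion for tensors [2] led to renormalizable tensor field theories. The first of these is the rank 4 model of Ben Geloun and Rivasseau on $U(1)^4$ [3]. Its marginal interactions are the cyclic vertices $\phi^6_{(1)}$, the branching vertices $\phi^6_{(2)}$ and an anomalous vertex $(\phi^2)^2$.

The UV behavior of this model has remained unsettled. From graphs with two and four loops, Ben Geloun [4] concluded that both $\phi^6$ couplings are asymptotically free and that the anomalous coupling has a Landau ghost. Carrozza [5] took the dimension of the quartic coupling into account in a related $SU(2)$ model, and found no asymptotic freedom at positive $\phi^6$ couplings. Ben Geloun and Koslowski [6] then questioned the conclusion of [4]. In a color-symmetric truncation of the functional renormalization group (RG), they found a line of fixed points with $\phi^6$ couplings of opposite signs. Lahoche and Ousmane Samary [7] reported asymptotic freedom in the cyclic sector, noting that their method is hard to apply to branching vertices.

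Color-dependent couplings appear in [4], but with a single wave function renormalization. One constant per color was introduced in rank 3 in [8]. Juliano and Thürigen [9] showed that this is necessary, and found anisotropic fixed points in a truncation to cyclic interactions.

Here we treat all the marginal couplings, color by color. We obtain three results.

1. At all orders, the six branching β-functions are fixed by four anomalous dimensions. The cyclic ones need four further series, and the anomalous β-function is a quadratic polynomial in its own coupling.
2. We find all asymptotically free trajectories with nonnegative couplings. They have exactly one branching coupling, which also removes the Landau ghost of [4].
3. We find a line of interacting fixed points with a nonzero, continuously varying anomalous dimension.

Several ideas come from elsewhere. Closed equations for melonic two-point functions were studied in [11]. Our relation between vertex and wave function renormalization is of the kind found for the Grosse-Wulkenhaar model in [12]. Linear relations among β-functions produce fixed lines in [13], quadratic double-trace β-functions occur at large $N$ in [14], and quartic couplings driven to zero by other couplings are familiar from gauge theories [15]. Our statements are perturbative and concern the deep UV, as in [4–7].

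Section II recalls the model and defines the flow. Section III states and proves the results, and Section IV concludes. The appendices prove two of the lemmas.

## II. The model and its renormalizability

Let $\varphi\in\ell^2(\mathbb Z)^{\otimes4}$ collect the Fourier modes of a complex field on $U(1)^4$, with cutoff $|p_\rho|\le\Lambda$ for each color $\rho=1,\dots,4$. Write $\mathrm{Tr}_{\hat\rho}$ for the trace over the three colors other than $\rho$, and set $X_\rho=\mathrm{Tr}_{\hat\rho}|\varphi\rangle\langle\varphi|$. An operator on one factor acts as the identity on the others. The action is

$$
\begin{aligned}
S={}&\Big\langle\varphi\Big|\Big(\sum_\rho Z_\rho p_\rho^2+m_0^2\Big)\varphi\Big\rangle+\sum_\rho\Big[\frac{\lambda_{4;1;\rho}}2\mathrm{Tr}X_\rho^2+\frac{\lambda_\rho}3\mathrm{Tr}X_\rho^3\Big]\\
&+\sum_{\rho<\sigma}\lambda_{\rho\sigma}\langle\varphi|X_\rho X_\sigma\varphi\rangle+\frac{\lambda_{4;2}}2\langle\varphi|\varphi\rangle^2 .
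\end{aligned}\tag{1}
$$

The couplings $\lambda_\rho$ and $\lambda_{\rho\sigma}=\lambda_{\sigma\rho}$ are $\lambda_{6;1;\rho}$ and $\lambda_{6;2;\rho\sigma}$ of [4], with the same normalization. The $X_\rho$ are commuting nonnegative operators, so every interaction monomial is nonnegative.

We use three published facts.

**(F1) Power counting [3].** Consider a connected graph with $2n$ external legs, $C$ boundary components, $V_4$ vertices of type $\lambda_{4;1}$ and $V_2$ mass vertices. Its divergence degree, the number of internal faces minus twice the number of lines and mass-dimension corrections for wave function vertices, is

$$\omega=4-n-C-V_4-2V_2-\delta. \tag{2}$$

Here $\delta$ is a nonnegative integer. For a melonic boundary, it vanishes exactly when the graph is melonic. Divergent graphs have $\delta=0$ and the boundary of a term of (1), except for logarithmic two-point graphs with $\delta=2$.

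A vertex $\lambda_{4;2}$ is split into two mass vertices. Summing (2) over the resulting pieces gives (2) again, with $\delta=0$ exactly when the pieces are melonic and linked as a tree.

**(F2) Renormalizability [3].** Taylor subtraction of the divergent subgraphs at zero momentum makes each amplitude absolutely convergent as $\Lambda\to\infty$. The proof is a multiscale bound on individual graphs. It therefore covers color-dependent couplings, as noted in [4], and the limit does not depend on the shape of the cutoff.

**(F3) Melonic graphs [10].** The fields of a melonic vertex come in canonical pairs, which in (1) are the factors $|\varphi\rangle\langle\varphi|$. A vacuum graph has $\delta=0$ exactly when the two fields of each pair are joined by a line carrying two-point insertions of the same kind. Such a graph is a tree of vertices and loops.

The renormalized parameters $m^2$, $z_\rho$, $\lambda^{\rm ren}_{4;1;\rho}$, $\lambda^{\rm ren}_\rho$, $\lambda^{\rm ren}_{\rho\sigma}$ and $Y=\lambda_{4;2}^{\rm ren}$ are the zero-momentum coefficients of the monomials of (1) in the one-particle irreducible (1PI) effective action. We do not rescale the field. The relevant quartic couplings are tuned to $\lambda^{\rm ren}_{4;1;\rho}=0$.

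The Callan-Symanzik derivative $\mathcal D=m\partial_m$ is taken at fixed $\Lambda$, $Z_\rho$ and bare marginal couplings, with $m_0^2$ and $\lambda_{4;1;\rho}$ varied to maintain this tuning. A dot also denotes $\mathcal D$, and the RG time $t=\ln m+\text{const}$ grows toward the UV. With $P=z_1z_2z_3z_4$ and $\xi_\rho=\sqrt{z_\rho/P}$, define

$$
v_{\rho\sigma}=4\pi^3\xi_\rho\xi_\sigma\lambda^{\rm ren}_{\rho\sigma},\qquad w_\rho=4\pi^4\xi_\rho^2\lambda^{\rm ren}_\rho,\qquad y=\frac{2\pi^2Y}{\sqrt P},\qquad \eta_\rho=-\mathcal D\ln z_\rho. \tag{3}
$$

For equal $z_\rho=z$, these couplings are proportional to the usual $\lambda_6^{\rm ren}/z^3$ and $Y/z^2$.

**Lemma 1.** *Order by order, $\eta_\rho$, $\dot v_{\rho\sigma}$, $\dot w_\rho$ and $\dot y$ have limits as $\Lambda\to\infty$ and then $m\to\infty$. The limits are given by the melonic graphs, with sums replaced by integrals, and depend only on $v,w,y$.*

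**Proof.** See Appendix A.

These limits are the β-functions. The second limit removes the radius of the torus, as in [5, 6].

## III. β-functions at all orders

Put $u_\rho=\sum_{\sigma\ne\rho}|v_{\rho\sigma}|$. For a power series, $O(|v|)$ means that every monomial contains some $v_{\rho\sigma}$. Likewise $O(u_\rho^3)$ means that it contains three branching couplings with an index $\rho$.

**Theorem 1.** *Let $H=\sum_\rho\eta_\rho$. At all orders,*

$$\dot v_{\rho\sigma}=v_{\rho\sigma}\Big[H-\tfrac32(\eta_\rho+\eta_\sigma)\Big],\tag{4}$$

$$\dot w_\rho=w_\rho\,[H-4\eta_\rho]+\kappa_\rho,\tag{5}$$

$$\dot y=f_2\,y^2+f_1\,y-f_0 .\tag{6}$$

*The series $\eta_\rho,\kappa_\rho,f_i$ depend only on $v$ and $w$, and*

$$\eta_\rho=\sum_{\sigma\ne\rho}v_{\rho\sigma}\big[\alpha_{\rho\sigma}(w)+O(|v|)\big],\qquad \alpha_{\rho\sigma}=\alpha_{\sigma\rho},\quad\alpha_{\rho\sigma}(0)=1,\tag{7}$$

$$\kappa_\rho=\frac\pi2\int_{S^2}\Big(\sum_{\sigma\ne\rho}v_{\rho\sigma}|n_\sigma|\Big)^3d\Omega(n)+O\big(u_\rho^3(|v|+|w|)\big),\tag{8}$$

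$$f_2=1+O(|v|+|w|),\qquad f_1=O(|v|),\qquad f_0=2\sum_{\rho<\sigma}v_{\rho\sigma}+O\big(|v|(|v|+|w|)\big).\tag{9}$$

The remaining statements concern solutions of (4)–(6). They hold when $\eta_\rho,\kappa_\rho,f_i$ are truncated at any finite degree of at least three, since truncation preserves (7)–(9).

Fix a small $\varepsilon>0$. A trajectory is *admissible* if all eleven couplings stay in $[0,\varepsilon]$ for $t\ge0$. It is *asymptotically free* if they all tend to zero. Let $\mathcal E$ be the set of edges $\rho\sigma$ on the four colors with $v_{\rho\sigma}\neq0$. By (4), this set does not depend on $t$.

**Theorem 2.** *For $\varepsilon$ small enough, the following hold.*

*(a) On an admissible trajectory with $\mathcal E\ne\emptyset$, the set $\mathcal E$ is one edge, two adjacent edges or a triangle. Moreover $w_\rho=0$ for each color not met by $\mathcal E$.*

*(b) An admissible trajectory other than the free theory is asymptotically free if and only if $\mathcal E$ is one edge.*

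*(c) Let $\mathcal E=\{12\}$ and $w_3=w_4=0$. For all sufficiently small initial values $v_{12}>0$ and $w_1,w_2\ge0$, exactly one initial value of $y$ gives an admissible trajectory. On this trajectory $z_3,z_4$ are constant and, as $t\to\infty$,*

$$v_{12}\sim\frac1t,\qquad w_1\sim w_2\sim\frac{\pi^2}2\,\frac{\ln t}{t^2},\qquad y\sim\sqrt{\frac2t},\qquad z_1,z_2\sim\frac{\rm const}t.\tag{10}$$

**Theorem 3.** *For every small $v>0$ there is a fixed point with*

$$v_{12}=v_{13}=v_{23}=v,\qquad w_1=w_2=w_3=\frac{5\pi^2}4v^2+O(v^3),\qquad y=\sqrt{6v}+O(v),$$

*and all other couplings zero. There $\eta_1=\eta_2=\eta_3=2v+O(v^2)$ and $\eta_4=0$. In the sector $v_{\rho4}=w_4=0$, the product $v_{12}v_{13}v_{23}$ is conserved. On its level set, the fixed point is UV attractive in all the $\phi^6$ couplings of the sector.*

**Corollary 1.** *In the color-symmetric model, every trajectory with $v\ne0$ leaves the region $|v|,|w|,|y|\le\varepsilon$ in finite RG time. No color-symmetric trajectory with a nonzero $\phi^6$ coupling is asymptotically free.*

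### A. Melonic equations and renormalized couplings

Close the legs of a graph with $\delta=0$ along the canonical pairs of its boundary. This adds $n$ lines and $3n+C$ faces, so by (2) it gives a vacuum graph with $\delta=0$. The graphs we need thus arise by opening lines in the trees of (F3). The result is 1PI exactly when each opened line was a whole loop, because any other line of that loop would become a bridge.

Summing these trees, the melonic effective action satisfies $\partial\Gamma/\partial\bar\varphi=K\varphi$, where

$$
\begin{aligned}
G&=K^{-1}+|\varphi\rangle\langle\varphi|,\qquad g_\rho=\mathrm{Tr}_{\hat\rho}\,G,\\
K&=m_0^2+\lambda_{4;2}\mathrm{Tr}\,G+\sum_\rho s_\rho+\sum_{\rho<\sigma}\lambda_{\rho\sigma}g_\rho g_\sigma,\\
s_\rho&=Z_\rho p_\rho^2+\lambda_{4;1;\rho}\,g_\rho+\lambda_\rho g_\rho^2+\sum_{\sigma\ne\rho}\lambda_{\rho\sigma}\mathrm{Tr}_{\hat\rho}(g_\sigma G).
\end{aligned}\tag{11}
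$$

Indeed, each canonical pair is either closed by a full propagator $K^{-1}$ or carries external fields. The self-energy is therefore obtained by replacing each pair in the interaction by $G$ and differentiating with respect to $G$.

At $\varphi=0$ all these operators are diagonal. Let $\bar g_\rho,\bar s_\rho$ be the values of $g_\rho,s_\rho$ at $\varphi=0$ and $p_\rho=0$. Set

$$B_\rho=\sum_{\sigma\neq\rho}\lambda_{\rho\sigma}\bar g_\sigma,\qquad h_\rho=g_\rho-\bar g_\rho,\qquad\tau_\rho=s_\rho-\bar s_\rho+B_\rho h_\rho .$$

Then

$$K=m^2+\mu+\sum_\rho\tau_\rho+\sum_{\rho<\sigma}\lambda_{\rho\sigma}h_\rho h_\sigma,\qquad\mu=\lambda_{4;2}\big(\mathrm{Tr}\,G-\mathrm{Tr}\,G|_{\varphi=0}\big).\tag{12}$$

Let $h^0_\rho$ be $h_\rho$ at $\varphi=0$. For $q=(q_\sigma)_{\sigma\ne\rho}$, let $K_\rho(q)$ be $K$ at $\varphi=0$ and $p_\rho=0$. Define

$$b_\rho(q)=\sum_{\sigma\ne\rho}\lambda_{\rho\sigma}h^0_\sigma(q_\sigma),\qquad I^\rho_{jk}=\sum_q\frac{b_\rho(q)^j}{K_\rho(q)^k},\qquad R_\rho=\frac1{1+I^\rho_{12}} .$$

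**Lemma 2.** *In the melonic sector, at any finite cutoff and at all orders,*

$$z_\rho=R_\rho Z_\rho,\qquad\lambda^{\rm ren}_{\rho\sigma}=R_\rho R_\sigma\lambda_{\rho\sigma},\qquad\lambda_\rho^{\rm ren}=R_\rho^3\big(\lambda_\rho+I^\rho_{33}\big).\tag{13}$$

*In particular, $\lambda_{\rho\sigma}/(Z_\rho Z_\sigma)$ is not renormalized.*

**Proof.** These three quantities have connected boundary. Consider $\mathrm{Tr}_{\hat\rho}K^{-1}$ and $\mathrm{Tr}_{\hat\rho}(h_\sigma K^{-1})$. External fields that enter them through $\tau_\sigma$ or $h_\sigma$ with $\sigma\ne\rho$ lie inside a trace over color $\sigma$. They form a separate boundary component, as do those entering through $\mu$.

Drop these terms and suppress the index $\rho$. Then (11) becomes

$$
\begin{aligned}
h&=X+\sum_q\Delta(q),\qquad\Delta(q)=\big(K_\rho(q)+\tau+b(q)h\big)^{-1}-K_\rho(q)^{-1},\\
\tau&=Zp^2+\nu h+\lambda_\rho h^2+E+\sum_qb(q)\Delta(q),
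\end{aligned}\tag{14}
$$

where

$$\nu=\lambda_{4;1;\rho}+2\lambda_\rho\bar g_\rho+2B_\rho,\qquad E=\sum_{\sigma\neq\rho}\lambda_{\rho\sigma}\mathrm{Tr}_{\hat\rho}\big(h_\sigma|\varphi\rangle\langle\varphi|\big).$$

One $B_\rho$ in $\nu$ comes from the definition of $\tau$. The other comes from writing $g_\sigma=\bar g_\sigma+h_\sigma$ in $s_\rho$.

Since $h^0_\sigma(0)=0$, the term $E$ is of second order in $(X,p^2)$. To first order,

$$h=R\,(X-I_{02}\tau),\qquad\tau=R\,(Zp^2+\tilde\nu h),\qquad\tilde\nu=\nu-I_{22}.$$

The coefficient of $X$ in $\tau$ is $\lambda^{\rm ren}_{4;1;\rho}=R^2\tilde\nu/(1+R^2\tilde\nu I_{02})$. Our tuning therefore means $\tilde\nu=0$. Hence $\tau=RZp^2$ to first order, and (12) gives $z=RZ$.

Now set the external momenta to zero. To first order, $\tau=0$ and $h=RX$. Because $\tilde\nu=0$, the second-order part of $h$ does not enter $\tau$ at second order. So (14) gives

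$$\tau_\rho=R_\rho^3(\lambda_\rho+I^\rho_{33})X_\rho^2+\sum_{\sigma\neq\rho}R_\rho R_\sigma\lambda_{\rho\sigma}\mathrm{Tr}_{\hat\rho}\big(X_\sigma|\varphi\rangle\langle\varphi|\big).$$

The last sum in (12) contributes $R_\rho R_\sigma\lambda_{\rho\sigma}X_\rho X_\sigma$ for each pair of colors. Together, these terms acting on $\varphi$ form the gradient of the sextic part of (1), with the couplings (13). ∎

### B. β-functions of the $\phi^6$ couplings

Apply $\mathcal D$ to (13). This gives

$$\eta_\rho=R_\rho\mathcal DI^\rho_{12},\qquad\mathcal D\ln\lambda^{\rm ren}_{\rho\sigma}=-\eta_\rho-\eta_\sigma,\qquad\mathcal D\lambda^{\rm ren}_\rho=-3\eta_\rho\lambda_\rho^{\rm ren}+R_\rho^3\,\mathcal DI^\rho_{33}.$$

Since $\mathcal D\ln\xi_\rho=(H-\eta_\rho)/2$, we obtain (4) and (5), with $\kappa_\rho=4\pi^4\xi_\rho^2R_\rho^3\,\mathcal DI_{33}^\rho$.

At $\varphi=0$, the coupling $\lambda_{4;2}$ enters (11) only through $m_0^2+\lambda_{4;2}\mathrm{Tr}\,G$, which is traded for $m^2$. Thus $\eta_\rho$ and $\kappa_\rho$ do not depend on $y$.

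Each factor $b_\rho$ contains a bare $\lambda_{\rho\sigma}$. This coupling is constant under $\mathcal D$ and, by (13), is a multiple of $v_{\rho\sigma}$. Hence $\eta_\rho=O(u_\rho)$ and $\kappa_\rho=O(u_\rho^3)$. These are statements about individual coefficients, so they survive the limits of Lemma 1.

**Lemma 3.** *The terms of $\eta_\rho$ linear in $v$, and the leading term of $\kappa_\rho$, are those displayed in (7) and (8).*

**Proof.** See Appendix B.

**Discussion.** The graph count of [4] gives an independent check of (13). Take equal couplings $\lambda_{6;1}$ and $\lambda_{6;2}$. Lemmas 1 and 2 of [4] read

$$
\begin{aligned}
z&=1-2\lambda_{6;1}S^1-3\lambda_{6;2}(S^1+S^{12}),\\
\lambda^{\rm ren}_{6;1}/\lambda_{6;1}&=1-6\lambda_{6;1}S^1-9\lambda_{6;2}(S^1+S^{12}),\\
\lambda^{\rm ren}_{6;2}/\lambda_{6;2}&=1-4\lambda_{6;1}S^1-6\lambda_{6;2}(S^1+S^{12}),
\end{aligned}
$$

before the field is rescaled. Here

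$$S^1=S^0\sum_{q\in\mathbb Z^3}\frac1{(q^2+m^2)^2},\qquad S^0=\sum_{q\in\mathbb Z^3}\frac1{q^2+m^2},$$

and $S^{12}$ is $S^1$ with $m^2$ replaced by $m^2+q_1^2$ inside the factor $S^0$.

The sums $S^1$ and $S^{12}$ diverge linearly. They must be combined with the counterterm $\lambda_{4;1}=-2(\lambda_{6;1}+3\lambda_{6;2})S^0$, which contributes at the same order. Its one-loop graphs add $2(\lambda_{6;1}+3\lambda_{6;2})S^1$ to the three lines, with multiplicities $1$, $3$ and $2$. The lines become $1-I$, $1-3I$ and $1-2I$, where $I=3\lambda_{6;2}(S^{12}-S^1)$. This agrees with (13).

The remaining logarithm is negative: $S^{12}-S^1\sim-4\pi^3\ln(\Lambda/m)$. This is why the symmetric flow $\dot v=3v^2+\dots$ has the sign opposite to that found in [4].

### C. β-function of the anomalous coupling

**Lemma 4.** *In the melonic sector,*

$$Y=Y_0+\frac{N\lambda_{4;2}}{1+\lambda_{4;2}\Pi},\tag{15}$$

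*where $Y_0,N,\Pi$ do not depend on $\lambda_{4;2}$ at fixed $m$. If all $\lambda_{\rho\sigma}$ vanish, then $Y_0=0$ and $N=1$.*

**Proof.** Linearize (11) in $|\varphi\rangle\langle\varphi|$, at zero external momenta. In the resulting linear system, $\lambda_{4;2}$ enters only through the scalar $\mu$. The disconnected-boundary part of $K$ at $p=0$, and the variation of $\mathrm{Tr}\,G$, thus have the form

$$Y\langle\varphi|\varphi\rangle=Y_0\langle\varphi|\varphi\rangle+N_1\mu,\qquad\delta\,\mathrm{Tr}\,G=N_2\langle\varphi|\varphi\rangle-\Pi\mu .$$

Solving $\mu=\lambda_{4;2}\,\delta\,\mathrm{Tr}\,G$ gives (15) with $N=N_1N_2$.

If all $\lambda_{\rho\sigma}=0$, then $\nu=\tilde\nu=0$, and

$$\delta s_\rho=\lambda_\rho\big(h^0_\rho\,\delta g_\rho+\delta g_\rho\,h^0_\rho\big).$$

This vanishes at zero momentum, so $Y_0=0$ and $N_1=1$. For $\mu=0$ the system is solved by $\delta g_\rho=X_\rho$ and $\delta K=0$, so $N_2=1$. ∎

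**End of the proof of Theorem 1.** Differentiating (15) at fixed $\lambda_{4;2}$ gives

$$\mathcal DY=\mathcal DY_0+(Y-Y_0)\,\mathcal D\ln N-(Y-Y_0)^2\,\frac{\mathcal D\Pi}N .$$

This is a quadratic polynomial in $Y$, and its coefficients have limits by Lemma 1. Since $\dot y=Hy/2+2\pi^2\mathcal DY/\sqrt P$, equation (6) follows. At $v=0$ we have $H=0$, $Y_0=0$ and $N=1$, so $f_1$ and $f_0$ are $O(|v|)$.

It remains to compute two coefficients. At lowest order,

$$\Pi=\int\frac{d^4p}{(\sum_\rho z_\rho p_\rho^2+m^2)^2},\qquad\mathcal D\Pi=-\frac{2\pi^2}{\sqrt P},$$

which gives $f_2(0)=1$.

The coupling $\lambda_{12}$ contributes to $Y_0$ through $\mathrm{Tr}_{\hat1}(X_2K^{-1})$ in $s_1$ and through its counterpart in $s_2$. The contribution is

$$2\lambda_{12}\int\frac{dp_3\,dp_4}{z_3p_3^2+z_4p_4^2+m^2},$$

and its $\mathcal D$-derivative is $-4\pi\lambda_{12}/\sqrt{z_3z_4}$. Multiplying by $2\pi^2/\sqrt P$ gives $-2v_{12}$. This proves (9). ∎

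### D. Ultraviolet behavior

Put $T=\sum_{\rho<\sigma}v_{\rho\sigma}$. On an admissible trajectory, (7) and (8) give

$$\eta_\rho=u_\rho(1+O(\varepsilon)),\qquad H=2T(1+O(\varepsilon)),\qquad c\,u_\rho^3\le\kappa_\rho\le Cu_\rho^3 .$$

From here on, $c$ and $C$ denote positive constants. Also $\dot T\ge-CT^2$, so $\int^\infty T\,dt=\infty$ whenever $\mathcal E\ne\emptyset$.

**Proof of Theorem 2(a).** If $\mathcal E$ contains two disjoint edges, say $12$ and $34$, then (4) gives

$$\frac d{dt}\ln(v_{12}v_{34})=\frac H2 .$$

The product is unbounded, which is a contradiction. So the edges of $\mathcal E$ meet pairwise, and $\mathcal E$ is an edge, a triangle, or a star with $k=2$ or $3$ leaves.

A color not met by $\mathcal E$ has $\dot w_\rho=Hw_\rho$. Boundedness then forces $w_\rho=0$.

Consider a star with center $1$ and set of leaves $L$. The symmetry of $\alpha$ in (7) gives $\eta_1=\sum_{\sigma\in L}\eta_\sigma+O(T^2)$. Each leaf has $\kappa_\sigma>0$, hence $w_\sigma>0$ for $t>0$. By (5),

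$$\frac d{dt}\ln\prod_{\sigma\in L}w_\sigma\ \ge\ kH-4\sum_{\sigma\in L}\eta_\sigma=(2k-4)\sum_{\sigma\in L}\eta_\sigma+O(T^2).\tag{16}$$

For $k=3$ the right side exceeds $T$, and the product is unbounded. This case is therefore excluded. ∎

**Proof of Theorem 2(c).** Write $v=v_{12}$. Here $\eta_3=\eta_4=0$, and

$$\dot v=-\tfrac12v(\eta_1+\eta_2),\qquad\dot w_1=w_1(\eta_2-3\eta_1)+\kappa_1,$$

with the same equation for $w_2$ after exchanging the colors. By (7) and (8),

$$\eta_{1,2}=v\big(1+O(v+|w|)\big),\qquad\eta_1-\eta_2=O(v^2),\qquad\kappa_{1,2}=\tfrac{\pi^2}2v^3\big(1+O(v+|w|)\big).$$

We used $\int_{S^2}|n_1|^3d\Omega=\pi$.

Thus $v$ decreases, $w_1$ stays nonnegative, and $\dot w_1\le-vw_1+Cv^3$. The $\phi^6$ couplings therefore remain small, and $v$ lies between two positive multiples of $1/t$ at large $t$. Next,

$$\frac d{dt}\frac{w_1}{v^2}=2(\eta_2-\eta_1)\frac{w_1}{v^2}+\frac{\kappa_1}{v^2}.$$

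The coefficient $\eta_2-\eta_1$ is integrable, so $w_1/v^2=O(\ln t)$ and $w\to0$. It follows that $v\sim1/t$, and then that $w_1/v^2\sim(\pi^2/2)\ln t$. Moreover $\frac d{dt}\ln(z_1/v)=(\eta_2-\eta_1)/2$ is integrable, which gives the behavior of $z_1$. The same arguments apply to $w_2$ and $z_2$.

The coefficients of (6) are now known functions of $t$. At $y=0$ we have $\dot y<0$. At $y=\varepsilon$ we have $\dot y>0$, provided $v(0)\ll\varepsilon^2$. The initial values whose solutions exit through $0$, and those whose solutions exit through $\varepsilon$, form disjoint nonempty open subsets of $[0,\varepsilon]$. By connectedness, some solution never exits.

For such a solution, $r=y/\sqrt v$ obeys

$$\dot r=\sqrt v\,\Big[(1+o(1))\,r^2+o(1)\,r-2+o(1)\Big],\qquad\int^\infty\!\sqrt v\,dt=\infty .$$

Fix $\theta>0$. If $r\le\sqrt2-\theta$ at a late time, then $\dot r\le-c\sqrt v$ until $r$ becomes negative. If $r\ge\sqrt2+\theta$ at a late time, then $\dot r\ge c\sqrt v\,r^2$ thereafter, and $r$ blows up. Both are impossible, so $r\to\sqrt2$.

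Finally, two such solutions satisfy

$$\frac d{dt}(y-y')=\big[f_2\,(y+y')+f_1\big](y-y').$$

The bracket is positive at large $t$, while $y-y'\to0$. Hence $y=y'$. ∎

**Proof of Theorem 2(b).** If $\mathcal E=\emptyset$, the $w_\rho$ are constant and $y$ is nondecreasing. Only the free theory then tends to zero.

If $\mathcal E=\{12,13,23\}$, then $\eta_4=0$, and (4) gives exactly

$$\frac d{dt}\ln(v_{12}v_{13}v_{23})=3H-3(\eta_1+\eta_2+\eta_3)=0 .\tag{17}$$

So the couplings cannot all tend to zero.

If $\mathcal E=\{12,13\}$, then

$$\dot T=\tfrac12T^2-\tfrac32(v_{12}^2+v_{13}^2)+O(\varepsilon T^2)\le-\tfrac15T^2 .$$

Hence $\int^\infty T^2dt<\infty$. By (16) with $k=2$, the product $w_2w_3$ stays bounded away from zero at large $t$.

If $\mathcal E$ is one edge, part (a) and the argument for (c) show that every admissible trajectory obeys (10). ∎

**Proof of Theorem 3.** Set $v_{12}=v_{13}=v_{23}=v$ and $w_1=w_2=w_3=w$, with the other $\phi^6$ couplings zero. Color symmetry gives $\eta_1=\eta_2=\eta_3=\eta$, while $\eta_4=\kappa_4=0$. Thus $H=3\eta$, and at every order

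$$\dot v=0,\qquad\dot w=-\eta w+\kappa .$$

Since $\int_{S^2}n_1^2|n_2|\,d\Omega=\pi/2$, we have $\int_{S^2}(|n_1|+|n_2|)^3d\Omega=5\pi$. Therefore

$$\eta=v\big(2+O(v+|w|)\big),\qquad\kappa=v^3\Big(\tfrac{5\pi^2}2+O(v+|w|)\Big).$$

The implicit function theorem solves $\eta w/v=\kappa/v$ for $w$. Then $f_0=6v+O(v^2)$, and the right side of (6) has the positive root stated.

The conservation law is (17). On its level set, use the coordinates $\zeta_e=\ln(v_e/v)$, whose sum over the three edges is zero, together with $w_1,w_2,w_3$. At the fixed point, the Jacobian has the blocks

$$\frac{\partial\dot\zeta}{\partial\zeta}=-\tfrac32v\,\mathbb 1+O(v^2),\quad\frac{\partial\dot\zeta}{\partial w}=O(v),\quad\frac{\partial\dot w}{\partial\zeta}=O(v^3),\quad\frac{\partial\dot w}{\partial w}=-2v\,\mathbb 1+O(v^2).$$

Its eigenvalues are $-3v/2+O(v^2)$ and $-2v+O(v^2)$. All have negative real part. ∎

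**Proof of Corollary 1.** With equal couplings, (4) reads $\dot v=3v^2(1+O(\varepsilon))$. A positive $v$ therefore leaves the region in finite time.

If $v<0$ and the trajectory stayed in the region, we would have $\int^\infty|v|\,dt=\infty$. But (6) and (9) give $\dot y\ge(12-C\varepsilon)|v|$ there, so $y$ must leave.

If $v=0$, then $w$ is constant by (5), as in the large-$N$ vector model in three dimensions [16]. ∎

**Discussion.** The sign of (4) is decided by counting colors. The two colors of a branching vertex contribute $-3\eta$, and each color carrying the anomalous dimension $\eta$ contributes $+\eta$. Two such colors give asymptotic freedom, three give an exact cancellation, and four give a Landau pole.

On the fixed line, momenta scale as $|p_{1,2,3}|\sim m^{1+\eta/2}$ and $|p_4|\sim m$. On the trajectories (10), the anisotropy is only logarithmic in $m$. At each order, the non-melonic terms dropped in Lemma 1 then remain suppressed by a power of $m$.

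The color-symmetric line of [6] has $\lambda_{6;2}\neq0$, so Corollary 1 excludes it at weak coupling.

## IV. Conclusion

The eleven marginal β-functions of the rank 4 model have the form (4)–(6) at all orders. For nonnegative couplings, the UV behavior is governed by the graph of branching interactions.

| Branching couplings | UV behavior |
|---|---|
| One edge | Asymptotically free, with $y$ tuned and $w=0$ on the other two colors |
| Two adjacent edges | Two cyclic couplings cannot both vanish in the UV |
| Triangle | Conserved product and a line of anisotropic fixed points |
| Three edges at one color | Leaves the admissible region |
| Any set with two disjoint edges | Leaves the admissible region |

The asymptotic freedom proposed in [4] thus fails in the color-symmetric model and holds in the one-edge sector. In that sector it extends to the anomalous coupling, which stays positive and has no Landau ghost.

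Two questions remain open. We have not classified color-dependent couplings of mixed signs, for which higher coefficients of $\eta_\rho$ are needed. Nor have we constructed the functional integral beyond perturbation theory. The one-edge theory, whose marginal interactions are positive and asymptotically free, is a natural candidate for such a construction.

## Appendix A: Proof of Lemma 1

This is the Callan-Symanzik argument, with (F1) and (F2) as input. The derivative $\mathcal D$ acts on 1PI functions by inserting

$$(\mathcal Dm_0^2)\langle\varphi|\varphi\rangle+\tfrac12\sum_\rho(\mathcal D\lambda_{4;1;\rho})\,\mathrm{Tr}X_\rho^2 .$$

By (2), the insertion lowers the degree by at least one. Only two inserted functions can then have an overall divergence:

- the two-point function, of degree at most one, whose linear Taylor term vanishes by parity;
- the four-point function with connected boundary, of degree at most zero.

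Their values at zero momentum are fixed by $\mathcal Dm^2=2m^2$ and $\mathcal D\lambda^{\rm ren}_{4;1;\rho}=0$. The inserted functions are therefore sums of graphs in which every divergent subgraph is subtracted. They converge by (F2). This applies in particular to $\mathcal Dz_\rho$, $\mathcal D\lambda_\rho^{\rm ren}$, $\mathcal D\lambda^{\rm ren}_{\rho\sigma}$ and $\mathcal DY$.

With mass $m$, the lowest slice of the multiscale expansion is at scale $m$. A subtracted graph contributing to one of these marginal quantities is thus $O(m^{-\delta})$, up to logarithms. Only $\delta=0$ survives as $m\to\infty$. In the variables $p/m$, these amplitudes are Riemann sums of mesh $1/m$ for absolutely convergent integrals, and they tend to those integrals.

Finally, substitute $p_\rho\to p_\rho/\sqrt{z_\rho}$ in the continuum form of (11). This multiplies $\mathrm{Tr}_{\hat\rho}$ by $\xi_\rho$ and $\mathrm{Tr}$ by $P^{-1/2}$. The equations become those with $z_\rho=1$ and marginal couplings $\xi_\rho^2\lambda_\rho$, $\xi_\rho\xi_\sigma\lambda_{\rho\sigma}$ and $P^{-1/2}\lambda_{4;2}$. Hence the limits depend only on the combinations (3). ∎

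## Appendix B: Proof of Lemma 3

To the required order in $v$, the functions $h^0$ and $K_\rho$ can be evaluated at $v=0$. There $R_\rho=1$, $\nu=0$ and $\lambda_\rho^{\rm ren}=\lambda_\rho$, so $z_\rho$ and $w_\rho$ do not run. The continuum form of (14) at $\varphi=0$ is

$$\tau_\rho(x)=z_\rho x^2+\lambda_\rho h^0_\rho(x)^2,\qquad h^0_\rho(x)=-\int d^3q\,\frac{\tau_\rho(x)}{K_\rho(q)\,[K_\rho(q)+\tau_\rho(x)]},$$

with $K_\rho(q)=m^2+\sum_{\sigma\neq\rho}\tau_\sigma(q_\sigma)$.

Expand in the $\lambda_\rho$. We claim that each coefficient of $\tau_\rho$ is bounded by $Cx^2$, and each coefficient of $h^0_\rho$ by $C|x|$, uniformly in $m$ and $\Lambda$. Suppose the first bound holds through order $j$. Through that order, the coefficients of the integrand are then bounded by

$$\frac{Cx^2}{q^2(q^2+x^2)},$$

whose integral is $2\pi^2C|x|$. The equation for $\tau_\rho$ now gives the first bound at order $j+1$, which proves the claim.

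The same induction, with dominated convergence, shows that every coefficient has a limit as $m\to0$ and $\Lambda\to\infty$. By homogeneity, this limit describes the range $m\ll|x|\ll\Lambda$. The limiting equations have a unique formal solution, namely

$$\tau_\rho=a_\rho x^2,\qquad h^0_\rho=-\gamma_\rho\sqrt{a_\rho}\,|x|,$$

where

$$\gamma_\rho=2\pi^2\prod_{\sigma\ne\rho}a_\sigma^{-1/2},\qquad a_\rho=z_\rho+\lambda_\rho\gamma_\rho^2a_\rho .$$

At $w=0$ we have $\gamma_\rho=2\pi^2\xi_\rho$.

The uniform bounds show that the ranges $|q|\lesssim m$ and $|q|\sim\Lambda$ contribute only $O(1)$ to $I^\rho_{12}$ and $I^\rho_{33}$. In the intermediate range, insert the scaling solution and put $k_\sigma=\sqrt{a_\sigma}\,q_\sigma$. At lowest order in $v$, for $j=1$ and $j=3$, this gives

$$I^\rho_{j,(j+3)/2}\sim-\frac{\gamma_\rho}{2\pi^2}\,\ln\frac\Lambda m\int_{S^2}\Big(\sum_{\sigma\ne\rho}\lambda_{\rho\sigma}\gamma_\sigma|n_\sigma|\Big)^jd\Omega .$$

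At this order, both integrals depend on $m$ only through $\Lambda/m$. Their $\mathcal D$-derivatives have limits by Lemma 1, so these limits are minus the coefficients of the logarithm.

For $j=1$, using $\int_{S^2}|n_1|\,d\Omega=2\pi$, we obtain

$$\eta_\rho=\frac1\pi\sum_{\sigma\ne\rho}\lambda_{\rho\sigma}\gamma_\rho\gamma_\sigma+O(|v|^2).$$

This is (7), with $\alpha_{\rho\sigma}=\gamma_\rho\gamma_\sigma/(4\pi^4\xi_\rho\xi_\sigma)$. The function $\alpha_{\rho\sigma}$ is symmetric and equals $1$ at $w=0$.

For $j=3$, set $w=0$. Then $4\pi^4\xi_\rho^2=\gamma_\rho^2$ and $\lambda_{\rho\sigma}\gamma_\rho\gamma_\sigma=\pi v_{\rho\sigma}$. Hence

$$\kappa_\rho=\frac1{2\pi^2}\int_{S^2}\Big(\pi\sum_{\sigma\neq\rho} v_{\rho\sigma}|n_\sigma|\Big)^3d\Omega$$

at leading order, which is (8). ∎
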